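\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{epigraph}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\leb}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Luz}{\textup{(N)}}
\newcommand{\rest}[1]{\!\upharpoonright_{#1}}
\newcommand{\seq}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Bad functions for Luzin's property (N)}
\author{Claude}
\date{Autonomous unpublished manuscript}

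\begin{document}

\begin{abstract}
Pauly, Westrick and Yu asked whether a computable function can reflect $\Delta^1_1$-randomness and yet fail Luzin's property~(N). We show that it cannot, and we find the arithmetical level at which failures of~(N) become visible. A computable function which fails~(N) maps some $\emptyset''$-difference null set onto a set of positive measure. On the other hand, we construct a computable function which fails~(N) and reflects Martin-L\"of randomness relative to~$\emptyset''$. Its fibres are modelled on the treesh-bones of Bienvenu, Greenberg and Monin. These results also answer two further questions of Pauly, Westrick and Yu. Finally, among the notions which imply Martin-L\"of randomness, $\Delta^1_1$-randomness is the weakest one reflected by every computable function with~(N).
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

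\epigraph{``Can these bones live?''}{Ezekiel 37:3}

A function has \emph{Luzin's property}~\Luz{} if it maps null sets to null sets. When a function fails~\Luz{}, a single null set is enough to prove it, and one may ask how hard such a set is to find. Cantor's staircase suggests that this should be easy. But Holick\'y, Ponomarev, Zaj\'{\i}\v{c}ek and Zelen\'y \cite{HPZZ} showed that the continuous functions with~\Luz{} form a $\Pi^1_1$-complete set, and so no Borel procedure can produce compact witnesses.

Algorithmic randomness gives a scale on which to measure the difficulty. A function~$f$ \emph{reflects} a randomness notion if $x$ is random whenever $f(x)$ is. Pauly, Westrick and Yu \cite{PWY} proved that a computable $f\colon\R\to\R$ has~\Luz{} if and only if it reflects $\Pi^1_1$-randomness, if and only if it reflects $\Delta^1_1$-randomness relative to Kleene's~$\mathcal O$. They showed that compact witnesses can be taken to be $\mathcal O$-computable, but not always hyperarithmetic. In the other direction, they built a computable function which fails~\Luz{} and reflects Martin-L\"of (ML) randomness relative to~$\emptyset'$. The whole hyperarithmetic hierarchy lies between these bounds. They asked three questions about the gap \cite[\S3.4]{PWY}, singling out the first as the most interesting.
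\begin{enumerate}[label=(Q\arabic*)]
\item Can a computable function reflect $\Delta^1_1$-randomness and fail~\Luz{}?
\item For $\alpha\ge 2$, can a computable function reflect ML-randomness relative to~$\emptyset^{(\alpha)}$ and fail~\Luz{}?
\item Can a computable function map every null $\Pi^0_2(\emptyset')$ set to a null set, and fail~\Luz{}?
\end{enumerate}
We know of no later progress on these questions. In this paper we answer all three.
\begin{itemize}
\item Every failure of~\Luz{} for a computable function is witnessed by a null $\Pi^0_2(\emptyset'')$ set, indeed by a difference test relative to~$\emptyset''$ (Theorem~\ref{thm:main}). So the answer to (Q1) is no, and so is the answer to (Q2) for $\alpha\ge3$.
\item There is a computable function which fails~\Luz{} and reflects ML-randomness relative to~$\emptyset''$ (Theorem~\ref{thm:bad}). So the answer to (Q2) for $\alpha=2$ is yes, and so is the answer to~(Q3).
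\end{itemize}
Thus the dividing line falls between ML-randomness and difference randomness, both relative to~$\emptyset''$. We also show that~\Luz{} is equivalent to the reflection of higher ML-randomness, and that no level below $\Delta^1_1$-randomness gives an equivalence (Corollary~\ref{cor:weakest}).

The counterexample comes from an idea of Bienvenu, Greenberg and Monin \cite{BGM}. To build bad oracles in higher computability they introduced \emph{treesh-bones}: trees with a perfect spine, along which ribs are attached densely. The finite outcomes of a guessing process are sent to the ribs, and the infinite outcome to the spine. We use none of their theorems, but we carry out a construction of this kind in all fibres of a function at once. We will see that every example answering~(Q3) must have fibres of essentially this shape (Proposition~\ref{prop:shape}).

\smallskip

The other ingredients are older. The guessing is done with the movable markers used to show that cofiniteness is $\Sigma^0_3$-complete \cite{Soare}. Reading the bits of a sequence out of order is familiar from Kolmogorov--Loveland randomness \cite{MMNRS}, and from the one-way functions of Barmpalias and Zhang \cite{BZ}. For the upper bound we use the conditional measures on the fibres, which go back to Rokhlin \cite{Rokhlin}, and the standard idea of capturing a leftmost path by a difference test. Unlike the proof of the characterisation in~\cite{PWY}, ours does not use Martin's solution of Friedman's conjecture.

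\section{Background, notation, and ribs}

\subsection{Randomness and reflection}

We assume familiarity with algorithmic randomness, as in \cite{DH}. We write~$\leb$ both for Lebesgue measure on~$\R$ and for the fair-coin measure on~$2^\w$. We write~$[\s]$ for the set of sequences extending the string~$\s$, and~$\seq{}$ for the empty string. A set is \emph{non-null} if it has positive outer measure.

Let~$A$ be an oracle. A $\Pi^0_2(A)$ set is the intersection of a sequence of uniformly $A$-c.e.\ open sets. An \emph{$A$-difference test} consists of a $\Pi^0_1(A)$ set~$K$ and uniformly $A$-c.e.\ open sets~$U_k$ with $\leb(K\cap U_k)\le 2^{-k}$. The set $K\cap\bigcap_k U_k$ is then called \emph{$A$-difference null}, and a point is \emph{$A$-difference random} if it lies in no such set. The notion is due to Franklin and Ng \cite{FN}; for this form of the tests see \cite{BHMN}.

A point is \emph{$n$-random} if it is ML-random relative to $\emptyset^{(n-1)}$. For $n\ge2$, it is \emph{weakly $n$-random} if it lies in no null $\Pi^0_2(\emptyset^{(n-2)})$ set. It is \emph{$\Delta^1_1$-random} if it lies in no null $\Delta^1_1$ set. It is \emph{higher ML-random} if it passes every ML-test whose components are uniformly $\Pi^1_1$ open sets \cite{HN}. Each notion in the following list implies the next:
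\begin{quote}
higher ML-random; $\Delta^1_1$-random; $\emptyset^{(\alpha)}$-ML-random, for any computable $\alpha\ge3$; weakly 4-random; $\emptyset''$-difference random; 3-random; weakly 3-random; 2-random; weakly 2-random; 1-random.
\end{quote}
We will use the following theorem of Sacks \cite{Sacks}; see also \cite{CNY}.

\begin{theorem}[Sacks]\label{thm:sacks}
Every null $\Sigma^1_1$ set is contained in a null $\Delta^1_1$ set.
\end{theorem}

The definitions make sense both in~$2^\w$ and in~$\R$. Let $\Theta(X)=\sum_n X(n)2^{-n-1}$. This map preserves measure and is one-to-one off a countable set. For each of the notions above and each integer~$j$, a sequence~$X$ is random if and only if $j+\Theta(X)$ is. Non-constant affine maps with computable coefficients preserve and reflect each notion. We speak of~\Luz{} and of reflection for maps between any two of these spaces.

\subsection{From Cantor space to the line}

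Our examples are easier to describe on Cantor space. The following routine lemma moves them to~$\R$.

\begin{lemma}\label{lem:transfer}
Let~$\mu$ be a computable measure on~$2^\w$, with no atoms and of total mass at most~$1$. Let $g\colon2^\w\to2^\w$ be computable. There are a computable injection $e\colon 2^\w\to[0,1]$ and a computable $f\colon\R\to\R$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\leb(e(E))=\mu(E)/2$ for every Borel set~$E$;
\item $e$ maps every ML-null set for~$\mu$ into an ML-null set;
\item $f\circ e=\Theta\circ g$; and
\item on each component of $\R\setminus e(2^\w)$, $f$ is affine with computable coefficients.
\end{enumerate}
In particular, $f$ has~\Luz{} if and only if~$g$ maps $\mu$-null sets to $\leb$-null sets.
\end{lemma}

\begin{proof}
Order~$2^\w$ lexicographically, and let
\[
e(X)=\frac12\Bigl(\sum_n 2X(n)3^{-n-1}+\mu\{X' : X'<X\}\Bigr).
\]
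This map is strictly increasing. The intervals $I_\s=[e(\s0^\infty),e(\s1^\infty)]$ have uniformly computable endpoints. As~$\mu$ has no atoms, the length of~$I_\s$ is $(3^{-|\s|}+\mu([\s]))/2$, and this tends to~$0$ along every sequence. So~$e$ is computable.

The set $e([\s])$ is the decreasing intersection, over $n\ge|\s|$, of the disjoint unions $\bigcup\{I_\tau : \tau\succeq\s,\ |\tau|=n\}$. Such a union has measure $(2^{n-|\s|}3^{-n}+\mu([\s]))/2$. This gives~(a) for cylinders, and hence for all Borel sets. It also lets us effectively cover $e([\s])$ by finitely many rational open intervals whose total length is as close to $\mu([\s])/2$ as we like. This gives~(b).

Define~$f$ on $e(2^\w)$ by~(c). Interpolate linearly on the bounded gaps, and let~$f$ be constant on each of the two unbounded ones. The endpoints of the gaps are images of computable sequences, so~(d) holds. Let~$f_n$ be obtained from~$f$ by interpolating linearly between the endpoints of each~$I_\s$ with $|\s|=n$. The functions~$f_n$ are uniformly computable. On~$I_\s$, both~$f$ and~$f_n$ take values in the convex hull of $\Theta(g([\s]))$. As~$g$ has a computable modulus of uniform continuity, $f_n$ converges to~$f$ uniformly at a computable rate. So~$f$ is computable. The last assertion follows from (a), (c) and~(d).
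\end{proof}

\subsection{Ribs and spines: motivation}

The fish-bone of \cite[\S2.4]{BGM} has the spine~$0^\infty$ and the ribs~$0^n1$. A treesh-bone \cite[\S2.5]{BGM} has a perfect tree for a spine, and ribs which branch off densely along it. It serves a process whose possible outcomes are $0,1,2,\dots,\w$. A finite outcome sends the real under construction into a rib. The outcome~$\w$ keeps it on the spine, where there is still a perfect set of choices. In \cite[\S4.4]{BGM} this is done inside a closed set of random reals.

To see what this has to do with~\Luz{}, consider the projection $Y\oplus Z\mapsto Y$. Its fibres are perfect, and it fails~\Luz{}. The failure is easy to detect, since the leftmost points of the fibres form an effectively null set with full image. Now the fibres of any computable function are effectively closed relative to their values. So simple points, such as the leftmost point in each cylinder, are always dense in them. A function which is to hide its failure must make these points harmless. We will make them isolated in their fibres, and recoverable from their images with finitely much advice. These points are the ribs. Property~\Luz{} will fail on the spine, and all points of the spine will be 3-random.

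We first show how much can be hidden in this way.

\section{Arithmetical witnesses}

\begin{theorem}\label{thm:main}
The following are equivalent for a computable $f\colon\R\to\R$:
\begin{enumerate}
\item $f$ has~\Luz{};
\item $f$ reflects $\Delta^1_1$-randomness;
\item $f$ reflects higher ML-randomness;
\item $f$ maps the set of reals which are not $\emptyset''$-difference random to a null set.
\end{enumerate}
\end{theorem}

The implication from (1) to~(2) is in \cite{PWY}. The main point is that (4) implies~(1). A function which reflects a conull class maps the complement of that class to a null set, so we obtain:

\begin{corollary}\label{cor:suffices}
If a computable function reflects $\emptyset''$-difference randomness, or weak $4$-randomness, or $\emptyset^{(\alpha)}$-ML-randomness for some computable $\alpha\ge3$, then it has~\Luz{}.
\end{corollary}

For most of this section we fix a computable $F\colon2^\w\to\R$, and a compact interval~$J$ with rational endpoints which contains its range.

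\subsection{Densities}

For a string~$\s$, define a measure on~$\R$ by $\nu_\s(E)=\leb([\s]\cap F^{-1}(E))$. Let $\varphi_n(t)=4^n\max\{2^{-n}-|t|,0\}$, and let
\[
M^\s_n(y)=\int_{[\s]}\varphi_n(y-F(X))\,d\leb(X).
\]
These are uniformly computable functions of~$y$. By Fubini's theorem,
\begin{equation}\label{eq:average}
M^\s_n(y)=\int_0^{2^{-n}}\frac{\nu_\s\bigl((y-u,y+u)\bigr)}{2u}\cdot 4^n\,2u\,du,
\end{equation}
and the weight $4^n\,2u$ has integral~$1$ over $[0,2^{-n}]$.

We use Lebesgue's differentiation theorem in the following form \cite[Theorems 7.14 and 7.15]{Rudin}. Let~$\nu$ be a finite Borel measure on~$\R$. As $u\to0$, the quotient $\nu((y-u,y+u))/2u$ tends to the density of the absolutely continuous part of~$\nu$ for $\leb$-almost every~$y$. It tends to~$\infty$ almost everywhere for the singular part of~$\nu$. By~\eqref{eq:average}, when $\nu=\nu_\s$ both statements also hold for $M^\s_n(y)$ as $n\to\infty$.

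\begin{lemma}\label{lem:densities}
Uniformly in a rational $\delta>0$, we can find a $\Pi^0_1(\emptyset')$ set $G\subseteq J$ with $\leb(J\setminus G)\le\delta$, and a $\emptyset'$-computable function~$m$, for which there are continuous functions $h_\s\colon G\to[0,\infty)$ satisfying:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|h_\s(y)-M^\s_{m(\s,k)}(y)|\le2^{-k}$ for all $\s$, $k$ and $y\in G$;
\item $h_\s=h_{\s0}+h_{\s1}$; and
\item $\nu_\s(E)=\int_E h_\s\,d\leb$ for every analytic set $E\subseteq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
E(\s,k,l)=\bigl\{y : (\exists n,n'\ge l)\ |M^\s_n(y)-M^\s_{n'}(y)|>2^{-k}\bigr\}.
\]
These sets are uniformly c.e.\ open, and they decrease with~$l$. Since $M^\s_n$ converges almost everywhere to a finite limit, $\leb(J\cap E(\s,k,l))$ tends to~$0$ as $l\to\infty$. The statement that this measure is at most a given rational is~$\Pi^0_1$. So if $(\s,k)$ is the $i$th pair in a computable list of all pairs, $\emptyset'$ can find $m(\s,k)$ with
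\[
\leb\bigl(J\cap E(\s,k,m(\s,k))\bigr)\le\delta2^{-i-1}.
\]
Let~$G$ be the result of removing all the sets $E(\s,k,m(\s,k))$ from~$J$.

On~$G$, each sequence $\seq{M^\s_n}$ converges uniformly. Let~$h_\s$ be its limit. Then~(a) is immediate, and~(b) holds because $M^\s_n=M^{\s0}_n+M^{\s1}_n$. The limit is finite at every point of~$G$, so the singular part of~$\nu_\s$ gives~$G$ measure zero. Almost everywhere on~$G$, $h_\s$ is the density of the absolutely continuous part. This proves~(c) for Borel sets. It extends to analytic sets because they are universally measurable.
\end{proof}

\subsection{Heavy points and light points}

Fix~$\delta$ and the objects given by Lemma~\ref{lem:densities}. Let $C=F^{-1}(G)$, which is a $\Pi^0_1(\emptyset')$ set. For $X\in C$, the sequence $h_{X\rest n}(F(X))$ is non-increasing in~$n$.

\begin{definition}
The \emph{weight} of $X\in C$ is $w(X)=\lim_n h_{X\rest n}(F(X))$. We call~$X$ \emph{heavy} if $w(X)>0$, and \emph{light} otherwise. We let~$N$ be the set of light points.
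\end{definition}

One should think of $\s\mapsto h_\s(y)$ as a conditional measure on the fibre over~$y$, whose atoms are the heavy points. By Lemma~\ref{lem:densities}(b), the weights in this fibre add up to at most $h_{\seq{}}(y)$. So each fibre has only countably many heavy points.

Heavy points never cause a failure of~\Luz{}.

\begin{lemma}\label{lem:heavy}
For an open set $U\subseteq2^\w$ and $\epsilon>0$, let
\[
U^\epsilon=\{y\in G : h_\s(y)>\epsilon\text{ for some $\s$ with }[\s]\subseteq U\}.
\]
Then $\leb(U^\epsilon)\le\leb(U)/\epsilon$, and $F(X)\in U^\epsilon$ whenever $X\in U\cap C$ and $w(X)>\epsilon$. Hence~$F$ maps every null set of heavy points to a null set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:densities}(b), in defining~$U^\epsilon$ we need only consider the minimal strings~$\s$ with $[\s]\subseteq U$. Their cylinders partition~$U$. For each of them, Markov's inequality and Lemma~\ref{lem:densities}(c) give
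\[
\leb\{y\in G : h_\s(y)>\epsilon\}\le\nu_\s(G)/\epsilon\le 2^{-|\s|}/\epsilon.
\]
Summing gives the bound. The second assertion holds because $h_\s(F(X))\ge w(X)$ for all $\s\prec X$.

Let~$Z$ be a null set of heavy points. Covering~$Z$ by open sets of small measure, we see that $\{X\in Z : w(X)>\epsilon\}$ has null image. Now take the union over rational $\epsilon>0$.
\end{proof}

For light points we have an estimate in the opposite direction.

\begin{lemma}\label{lem:light}
Let $D\subseteq C$ be Borel, $n<\w$ and $\epsilon>0$. Suppose that $h_{X\rest n}(F(X))\le\epsilon$ for all $X\in D$, and that any two points of~$D$ with the same image agree on their first~$n$ bits. Then $\leb(D)\le\epsilon\leb(J)$.
\end{lemma}

\begin{proof}
For $|\s|=n$ let $E_\s=F(D\cap[\s])$. These are pairwise disjoint analytic subsets of~$G$, and $h_\s\le\epsilon$ on~$E_\s$. So $\leb(D\cap[\s])\le\nu_\s(E_\s)\le\epsilon\leb(E_\s)$. Sum over~$\s$.
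\end{proof}

To compute the complexity of~$N$, let
\[
V_{k,\s}=\bigl\{X\in[\s] : M^\s_{m(\s,k)}(F(X))<2\cdot2^{-k}\bigr\},\qquad V_k=\bigcup_\s V_{k,\s}.
\]
These sets are uniformly $\emptyset'$-c.e.\ open. By Lemma~\ref{lem:densities}(a), for $X\in C\cap[\s]$,
\begin{equation}\label{eq:sandwich}
h_\s(F(X))<2^{-k}\ \Longrightarrow\ X\in V_{k,\s}\ \Longrightarrow\ h_\s(F(X))<3\cdot2^{-k}.
\end{equation}

\begin{lemma}\label{lem:N}
The set~$N$ is $\Pi^0_2(\emptyset')$. If~$F$ fails~\Luz{} and~$\delta$ is sufficiently small, then $F(N)$ is non-null.
\end{lemma}

\begin{proof}
By~\eqref{eq:sandwich}, $N=C\cap\bigcap_kV_k$. Suppose that~$Z$ is null and that $F(Z)$ has outer measure greater than~$\delta$. Then $F(Z\cap C)=F(Z)\cap G$ is non-null. By Lemma~\ref{lem:heavy}, the heavy points of~$Z$ contribute only a null set. So $F(Z\cap N)$ is non-null.
\end{proof}

\subsection{A difference test}

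If~$N$ is null, Lemma~\ref{lem:N} provides the witness that we want. Otherwise we select one light point from each of many fibres.

\begin{proposition}\label{prop:difference}
If $\leb(N)>0$, then~$F$ maps some $\emptyset''$-difference null set onto a set of positive measure.
\end{proposition}

\begin{proof}
Fix a rational~$q$ with $0<q<\leb(N)$. The oracle~$\emptyset''$ computes $\leb(V_k)$, uniformly in~$k$. So it can find a number~$n_k$ and a clopen set
\[
D_k\subseteq\bigcup_{|\s|\le n_k}V_{k,\s}
\]
with $\leb(V_k\setminus D_k)<q2^{-k-1}$. Let $K=C\cap\bigcap_kD_k$. This is a $\Pi^0_1(\emptyset'')$ set, and $\leb(K)\ge\leb(N)-q>0$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:densities}(b),
\begin{equation}\label{eq:uniform}
h_{X\rest{n_k}}(F(X))<3\cdot2^{-k}\quad\text{for all $X\in K$ and all~$k$.}
\end{equation}
Also $F(K)$ has positive measure, because
\[
0<\leb(K)\le\nu_{\seq{}}(F(K))=\int_{F(K)}h_{\seq{}}\,d\leb.
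\]

Let~$U_k$ be the set of~$X$ such that $F(X)\notin F(K\cap[\s])$ for every string~$\s$ of length~$n_k$ lying strictly to the left of $X\rest{n_k}$. By effective compactness, the sets $F(K\cap[\s])$ are uniformly $\Pi^0_1(\emptyset'')$. So the sets~$U_k$ are uniformly $\emptyset''$-c.e.\ open.

Two points of $K\cap U_k$ with the same image agree on their first~$n_k$ bits, as otherwise the one on the right would not be in~$U_k$. By~\eqref{eq:uniform} and Lemma~\ref{lem:light},
\[
\leb(K\cap U_k)\le3\cdot2^{-k}\leb(J).
\]
After a shift of indices, $K$ and $\seq{U_k}$ therefore form a $\emptyset''$-difference test. For each $y\in F(K)$, the leftmost point of the compact set $K\cap F^{-1}(y)$ belongs to every~$U_k$. So~$F$ maps $K\cap\bigcap_kU_k$ onto $F(K)$.
\end{proof}

\subsection{The equivalences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of (2) and~(3) implies~(4), by the list of implications in Section~2.

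\smallskip

(4) implies~(1). Suppose that~$f$ fails~\Luz{}. Then for some integer~$j$, so does the function $F(X)=f(j+\Theta(X))$. Choose~$\delta$ so that $F(N)$ is non-null. If~$N$ is null, then it is a null $\Pi^0_2(\emptyset')$ set, and so none of its elements is $\emptyset''$-difference random. If~$N$ is not null, apply Proposition~\ref{prop:difference}. In both cases~(4) fails.

\smallskip

(1) implies~(2). If~$x$ lies in a null $\Delta^1_1$ set~$E$, then $f(x)$ lies in the null $\Sigma^1_1$ set $f(E)$. By Theorem~\ref{thm:sacks}, $f(x)$ is not $\Delta^1_1$-random.

\smallskip

(1) implies~(3). Let~$f$ have~\Luz{}, and let $F(X)=f(j+\Theta(X))$ for an integer~$j$. Suppose that~$X$ is captured by a higher ML-test $\seq{U_n}$. Suppose, for a contradiction, that $y=F(X)$ is higher ML-random, and so $\Delta^1_1$-random.

As~$\delta$ varies, the union of the sets~$G$ is an arithmetical set of full measure in~$J$. So we can choose~$\delta$ with $y\in G$. Since~$F$ has~\Luz{}, Proposition~\ref{prop:difference} shows that~$N$ is null. Hence $F(N)$ is a null $\Sigma^1_1$ set, and $y\notin F(N)$. So there is a rational $\epsilon>0$ with $w(X)>\epsilon$. Let
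\[
O_\s=\bigcup_k\bigl\{t : M^\s_{m(\s,k)}(t)>\epsilon+2^{-k}\bigr\}.
\]
These sets are uniformly $\emptyset'$-c.e.\ open, and $O_\s\cap G=\{t\in G : h_\s(t)>\epsilon\}$. Using~$\emptyset''$, find finite unions $G_n\supseteq G$ of rational open intervals with $\leb(G_n\setminus G)\le2^{-n}$. The sets
\[
U^*_n=G_n\cap\bigcup\{O_\s : [\s]\subseteq U_n\}
\]
are uniformly $\Pi^1_1$ open, and $U^*_n\cap G=U_n^\epsilon$. By Lemma~\ref{lem:heavy}, $y\in U^*_n$ and $\leb(U^*_n)\le2^{-n}(1+1/\epsilon)$ for all~$n$. This is the desired contradiction.
\end{proof}

The proof relativises, which gives a statement with no computability in it. As we noted in the introduction, it would be false with compact sets in place of $G_\delta$ sets.

\begin{corollary}
There is a Borel map which assigns to each continuous $f\colon[0,1]\to\R$ a code for a null $G_\delta$ set $N_f\subseteq[0,1]$, such that~$f$ has~\Luz{} if and only if $f(N_f)$ is null.
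\end{corollary}

\begin{proof}
Let $p(f)$ be the sequence whose $n$th term is the first rational polygon within distance~$2^{-n}$ of~$f$. This is a Borel function of~$f$, and it computes~$f$. Let~$N_f$ be the set of points of $[0,1]$ captured by the universal ML-test relative to $p(f)'''$. It contains every point of $[0,1]$ which is not $p(f)''$-difference random. Apply Theorem~\ref{thm:main} relative to $p(f)$.
\end{proof}

\subsection{The shape of a bad function}

\begin{definition}
A computable function is \emph{bad} if it fails~\Luz{} but maps every null $\Pi^0_2(\emptyset')$ set to a null set.
\end{definition}

So (Q3) asks whether bad functions exist. Before building one, we show that it must have a spine and dense ribs in many fibres.

\begin{lemma}\label{lem:thin}
If a Borel set $L\subseteq N$ has countable intersection with $F^{-1}(y)$ for almost every~$y$, then~$L$ is null.
\end{lemma}

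\begin{proof}
By Lemma~\ref{lem:densities}(c), the preimage of a null subset of~$G$ is null. So we may assume that all the intersections are countable. By the Luzin--Novikov theorem \cite[Theorem 18.10]{Kechris}, $L$ is then a countable union of Borel sets on each of which~$F$ is injective. So we may assume that~$F$ is injective on~$L$. For $\epsilon>0$, $L$ is the increasing union of the sets $\{X\in L : h_{X\rest n}(F(X))\le\epsilon\}$. By Lemma~\ref{lem:light}, each has measure at most $\epsilon\leb(J)$.
\end{proof}

\begin{proposition}\label{prop:shape}
Suppose that~$F$ is bad and that~$\delta$ is sufficiently small. Then for a non-null set of $y\in G$, the fibre $F^{-1}(y)$ contains a perfect set of light points, and its heavy points form a countable dense subset of it.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:N} and badness, $N$ is not null. By Lemma~\ref{lem:thin}, the Borel set $N\cap F^{-1}(y)$ is uncountable for a non-null set of~$y$. For these~$y$ it contains a perfect set.

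Let~$L_\s$ be the set of $X\in[\s]$ which are leftmost in $[\s]\cap F^{-1}(F(X))$. A point $X\in[\s]$ is in~$L_\s$ if and only if $F(X)\notin F([\tau])$ for every $\tau\succeq\s$ lying strictly to the left of~$X$. So~$L_\s$ is~$\Pi^0_2$. Hence $L_\s\cap N$ is $\Pi^0_2(\emptyset')$, and it is null by Lemma~\ref{lem:thin}. By badness its image is null. Thus for almost every $y\in G$, every cylinder which meets $F^{-1}(y)$ contains a heavy point of that fibre.
\end{proof}

\section{A bad function for 3-randomness}

\begin{theorem}\label{thm:bad}
There is a computable $f\colon\R\to\R$ which fails~\Luz{}, and which reflects $n$-randomness for $n=1,2,3$ and weak $n$-randomness for $n=2,3$. In particular, $f$ is bad.
\end{theorem}

We derive this from a construction in which the spine is prescribed in advance. It should be compared with \cite[\S4]{PWY}, where the failure of~\Luz{} is confined to a given $\Pi^0_1(\emptyset')$ set.

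\begin{proposition}\label{prop:spine}
For every $\Pi^0_1(\emptyset'')$ set $P\subseteq2^\w$ there is a computable $g\colon2^\w\to2^\w$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $X\notin P$ and let~$A$ be any oracle. If~$X$ is not $A$-ML-random, then neither is $g(X)$. If~$X$ lies in a null $\Pi^0_2(A)$ set, then so does $g(X)$.
\item Some null subset of~$P$ has an image of measure at least $\leb(P)$.
\end{enumerate}
\end{proposition}

\subsection{Informal discussion}

The function~$g$ will copy bits of~$X$ to the output, one at each stage, though not in their original order. Some bits may never be copied. If only finitely many are left behind, then~$X$ can be recovered from $g(X)$ and a finite string, so~$X$ is a rib. If infinitely many are left behind, then~$X$ is on the spine. We want the second case to occur exactly when $X\in P$.

Membership in~$P$ can be guessed by a process with outcomes in $\w+1$, the outcome~$\w$ meaning that $X\in P$. When the current guess is~$k$, we skip the first~$k$ bits which have not been copied yet, and copy the next one. The number of bits left behind will be the true outcome.

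One point needs care. To recover a rib from its image, we must know where each of its bits was placed. We therefore arrange that the fate of a bit depends only on the bits before it.

\subsection{The construction}

\subsubsection{Guessing}

The complement of~$P$ is generated by a $\Sigma^0_3$ set of strings, say $\{\tau : \exists j\ Q(\tau,j)\}$ with~$Q$ a $\Pi^0_2$ relation. It is also generated by the $\Pi^0_2$ set
\[
\{\s : (\exists\tau\preceq\s)(\exists j\le|\s|)\ Q(\tau,j)\}.
\]
So there is a computable relation~$R$ such that $X\notin P$ if and only if for some $\s\prec X$, $R(\s,s)$ holds for infinitely many~$s$.

Let $k_s(X)$ be the least $k\le s$ such that $k=s$ or $R(X\rest k,s)$. Let
\[
\xi(X)=\liminf_s k_s(X)\in\w+1.
\]
Then $\xi(X)=\w$ if and only if $X\in P$. Note that whether $k_s(X)=k$ depends only on~$s$ and $X\rest k$.

\subsubsection{Copying}

A \emph{bar} is a finite set of strings which contains exactly one initial segment of every $X\in2^\w$. We define a computable sequence of pairwise disjoint bars $B_0,B_1,\dots$.

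Suppose that $B_r$ has been defined for all $r<s$. A string is \emph{free at stage~$s$} if it belongs to none of these bars. All but~$s$ of the initial segments of any~$X$ are free at stage~$s$. List the free ones as
\[
\rho_{0,s}(X)\prec\rho_{1,s}(X)\prec\rho_{2,s}(X)\prec\cdots,
\]
and note that $k\le|\rho_{k,s}(X)|\le k+s$. Let $\beta_s(X)=\rho_{k,s}(X)$ for $k=k_s(X)$, and let
\[
B_s=\{\beta_s(X) : X\in2^\w\}.
\]

We check that~$B_s$ is a bar. Suppose that $X'$ extends $\beta_s(X)$, and let $k=k_s(X)$. Then $X'\rest k=X\rest k$, so $k_s(X')=k$. The free initial segments of~$X$ and of~$X'$ agree up to $\beta_s(X)$, so $\beta_s(X')=\beta_s(X)$. Thus $\beta_s(X')$ is the only initial segment of~$X'$ in~$B_s$. The strings in~$B_s$ have length at most~$2s$ and are free at stage~$s$. So~$B_s$ is a bar, it is disjoint from the earlier ones, and it can be computed from them.

Finally, we let $g(X)(s)$ be the bit of~$X$ which follows $\beta_s(X)$:
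\[
g(X)(s)=X(|\beta_s(X)|).
\]
This defines a total computable function.

\subsection{Verification}

\subsubsection{The fibres}

Call a string \emph{hidden} if it belongs to no~$B_s$. For $Y\in2^\w$, let~$T_Y$ be the tree grown from the empty string by the following rules:
\begin{itemize}
\item a node $\s\in B_s$ has the single child $\s\,Y(s)$;
\item a hidden node~$\s$ has both children $\s0$ and~$\s1$.
\end{itemize}
The rules do not conflict, as the bars are disjoint. By the definition of~$g$, the paths of~$T_Y$ are exactly the elements of $g^{-1}(Y)$.

\begin{lemma}\label{lem:hidden}
Every~$X$ has exactly $\xi(X)$ hidden initial segments. So it has infinitely many if and only if $X\in P$.
\end{lemma}

\begin{proof}
We omit~$X$ from the notation. At stage~$s$ we have $\rho_{j,s+1}=\rho_{j,s}$ for $j<k_s$, and $\rho_{j,s+1}=\rho_{j+1,s}$ for $j\ge k_s$. If $j<\xi$, then $j<k_s$ for all large~$s$. So $\rho_{j,s}$ is eventually constant, and its final value is hidden. This gives at least~$\xi$ hidden initial segments.

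Suppose that $\xi=k$ is finite. Then $\rho_{k,s}$ never gets shorter, and it gets longer infinitely often. Hidden strings are free at every stage, so $k+1$ hidden initial segments would bound the length of $\rho_{k,s}$. Hence there are at most~$k$.
\end{proof}

\subsubsection{The ribs}

We prove Proposition~\ref{prop:spine}(a). Let $X\notin P$. By Lemma~\ref{lem:hidden}, we can fix $\tau\prec X$ which is longer than every hidden initial segment of~$X$.

Given~$Y$, consider the following process. Start with~$\tau$. Having reached a string~$\s$, search for~$s$ such that $\s\in B_s$, and if one is found, move to $\s\,Y(s)$. When $Y=g(X)$, the process reaches every initial segment of~$X$ which extends~$\tau$.

For $\s\succeq\tau$, let $\widehat\s$ be the set of~$Y$ for which the process reaches~$\s$. These sets are uniformly c.e.\ open. Distinct initial segments of~$\s$ cannot lie in the same bar. So if $\widehat\s$ is nonempty, it is defined by prescribing $|\s|-|\tau|$ distinct bits of~$Y$. Thus $\leb(\widehat\s)\le2^{|\tau|-|\s|}$.

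For an open set~$U$, let
\[
\widehat U=\bigcup\{\widehat\s : \s\succeq\tau\text{ and }[\s]\subseteq U\}.
\]
If~$U$ is $A$-c.e.\ open then so is~$\widehat U$, uniformly. If $X\in U$ then $g(X)\in\widehat U$. The set~$\widehat\s$ shrinks as~$\s$ is extended, so in the union we need only the minimal strings~$\s$. Their cylinders are disjoint, and so
\[
\leb(\widehat U)\le2^{|\tau|}\leb(U).
\]
Hence, if an $A$-ML-test $\seq{U_n}$ captures~$X$, then $\seq{\widehat U_{n+|\tau|}}$ is an $A$-ML-test which captures $g(X)$. Similarly, if~$X$ lies in a null $\Pi^0_2(A)$ set, write that set as a decreasing intersection $\bigcap_nU_n$. Then $\bigcap_n\widehat U_n$ is a null $\Pi^0_2(A)$ set which contains $g(X)$.

\subsubsection{The spine}

We prove Proposition~\ref{prop:spine}(b). For $Y,Z\in2^\w$, let $\Psi(Y,Z)$ be the path of~$T_Y$ which takes the bit $Z(i)$ at its $i$th hidden node, for each~$i$ for which it has such a node. Then $g(\Psi(Y,Z))=Y$.

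The condition $\s\prec\Psi(Y,Z)$ prescribes one bit of~$Y$ or of~$Z$ for each proper initial segment of~$\s$, and these $|\s|$ bits are distinct. So~$\Psi$ is continuous and carries $\leb\times\leb$ to~$\leb$. In particular, $\Psi^{-1}(P)$ has measure $\leb(P)$. By Fubini's theorem, we can fix~$Z$ such that
\[
\leb\{Y : \Psi(Y,Z)\in P\}\ge\leb(P).
\]

By Lemma~\ref{lem:hidden}, each $X\in P$ has infinitely many hidden initial segments. Let~$P_Z$ be the set of $X\in P$ for which the bits following these initial segments spell out~$Z$. This is a closed set, and
\[
\Psi^{-1}(P_Z)=\{Y : \Psi(Y,Z)\in P\}\times\{Z\}.
\]
The right-hand side is null, so~$P_Z$ is null. But $g(P_Z)$ contains every~$Y$ with $\Psi(Y,Z)\in P$, so it has measure at least $\leb(P)$. This completes the proof of Proposition~\ref{prop:spine}. \qed

\subsubsection{The function on the line}

\begin{proof}[Proof of Theorem~\ref{thm:bad}]
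Let~$P$ be the complement of a component, of measure at most~$1/2$, of the universal $\emptyset''$-ML-test. Then $\leb(P)>0$, and every element of~$P$ is 3-random. Let~$g$ be given by Proposition~\ref{prop:spine}, and let~$e$ and~$f$ be given by Lemma~\ref{lem:transfer} for $\mu=\leb$. Since~$g$ fails~\Luz{}, so does~$f$.

Consider one of the five randomness notions in the theorem, and let~$x$ be a real which is not random. We show that $f(x)$ is not random. If~$x$ is outside the range of~$e$, then near~$x$ the function~$f$ is affine with computable coefficients. Either it is non-constant there, and so reflects the notion, or $f(x)$ is computable.

Suppose that $x=e(X)$. Taking preimages under~$e$ preserves effective openness relative to any oracle, and at most doubles measure. So~$X$ is not random. Each of the five notions is implied by 3-randomness, so $X\notin P$. By Proposition~\ref{prop:spine}(a), $g(X)$ is not random, and so neither is $f(x)=\Theta(g(X))$.

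Finally, as~$f$ reflects weak 3-randomness, it maps every null $\Pi^0_2(\emptyset')$ set into the null set of reals which are not weakly 3-random.
\end{proof}

\begin{remark}
The trees~$T_Y$ have the shape which we promised. By Lemma~\ref{lem:hidden}, the non-isolated paths of~$T_Y$ are exactly its paths in~$P$. When~$P$ consists of 3-random sequences, the isolated paths are dense. Indeed, start at any node of~$T_Y$, and take the bit~$0$ at every hidden node from then on. If the resulting path met infinitely many hidden nodes, it would lie both in~$P$ and in a null $\Pi^0_2(\emptyset')$ set.
\end{remark}

\section{Which notions does (N) reflect?}

By Corollary~\ref{cor:suffices}, reflecting $\emptyset^{(\alpha)}$-ML-randomness implies~\Luz{} for every computable $\alpha\ge3$. We now show that the converse fails for every computable~$\alpha$. The coding is of the kind used in proofs of $\Pi^1_1$-hardness; compare \cite{HPZZ,PWY}. This time the fibres are made of nested fish-bones, and the measure is placed on their spines.

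\begin{theorem}\label{thm:sigma11}
For every null $\Sigma^1_1$ set $S\subseteq[0,1]$ there is a computable $f\colon\R\to\R$ with~\Luz{} such that every element of~$S$ has a preimage which is not ML-random.
\end{theorem}

\begin{proof}
Fix a computable tree~$T$ on $2\times\w$ whose paths project onto $\Theta^{-1}(S)$. Let~$D$ be the set of pairs $(Y,Z)\in2^\w\times2^\w$ such that for all $k\ge1$,
\[
0^{w_0}1\,0^{w_1}1\cdots0^{w_{k-1}}1\prec Z\ \Longrightarrow\ (Y\rest k,\seq{w_0,\dots,w_{k-1}})\in T.
\]
Then $Y\in\Theta^{-1}(S)$ if and only if $(Y,Z)\in D$ for some~$Z$ with infinitely many~$1$s.

For strings~$\rho$ and~$\eta$ of the same length, we can decide whether the displayed condition holds for all initial segments of~$\eta$, with~$\rho$ in place of~$Y$. If it does, then $[\rho]\times\{\eta0^\infty\}\subseteq D$. If not, then $[\rho]\times[\eta]$ is disjoint from~$D$. So~$D$ is the set of paths of a computable perfect tree, and we may computably identify it with~$2^\w$.

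Let~$Z_i$ be the binary expansion of~$i$, written with the least significant digit first and followed by zeros. These are all the sequences with finitely many~$1$s. For Borel $E\subseteq D$, let
\[
\mu(E)=\sum_i2^{-i-1}\leb\{Y : (Y,Z_i)\in E\}.
\]
This measure is computable, has no atoms, and has total mass at most~$1$. Let $g(Y,Z)=Y$, and let~$e$ and~$f$ be given by Lemma~\ref{lem:transfer}.

If $E\subseteq D$ is $\mu$-null, then each section $\{Y : (Y,Z_i)\in E\}$ is null, and $g(E)$ is covered by these sections together with $\Theta^{-1}(S)$. So $g(E)$ is null. Hence~$f$ has~\Luz{}.

Let~$U_n$ be the set of $(Y,Z)\in D$ such that $Z(j)=1$ for some $j\ge n$. These sets are uniformly c.e.\ open in~$D$, and
\[
\mu(U_n)\le\sum_{i\ge2^n}2^{-i-1}\le2^{-n}.
\]
By Lemma~\ref{lem:transfer}(b), no element of $e(\bigcap_nU_n)$ is ML-random. The image of this set under~$f$ is~$S$.
\end{proof}

\begin{corollary}\label{cor:weakest}
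A real~$y$ is $\Delta^1_1$-random if and only if, for every computable~$f$ with~\Luz{}, all elements of $f^{-1}(y)$ are ML-random. Hence, if a class of ML-random reals is reflected by every computable function with~\Luz{}, then all its elements are $\Delta^1_1$-random.
\end{corollary}

\begin{proof}
One direction follows from Theorem~\ref{thm:main}. If~$y$ is not $\Delta^1_1$-random, then for some integer~$j$, the real $y-j$ lies in a null $\Delta^1_1$ subset of $[0,1]$. Apply Theorem~\ref{thm:sigma11} to this set, and add~$j$ to the resulting function.
\end{proof}

\section{Summary and questions}

The table records how reflection compares with~\Luz{} for computable functions from~$\R$ to~$\R$. The ordinal~$\alpha$ is computable.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Reflection of & implies (N) & follows from (N)\\ \hline\hline
1-, weak 2- and 2-randomness & no $^1$ & no $^5$\\ \hline
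weak 3- and 3-randomness & no $^2$ & no $^5$\\ \hline
$\emptyset''$-difference and weak 4-randomness & yes $^3$ & no $^5$\\ \hline
$\emptyset^{(\alpha)}$-ML-randomness, $\alpha\ge3$ & yes $^3$ & no $^5$\\ \hline
$\Delta^1_1$-randomness & yes $^4$ & yes $^1$\\ \hline
higher ML-randomness & yes $^4$ & yes $^4$\\ \hline
$\Pi^1_1$-randomness & yes $^1$ & yes $^1$
\end{tabular}
\end{center}

\begin{enumerate}
\item By \cite{PWY}.
\item By Theorem~\ref{thm:bad}.
\item By Corollary~\ref{cor:suffices}.
\item By Theorem~\ref{thm:main}.
\item By Corollary~\ref{cor:weakest}, since each of these classes has a hyperarithmetic element. For the lowest levels, see also the separations in \cite{PWY}.
\end{enumerate}

Restricting the fibres lowers the complexity of witnesses. If almost every fibre is countable, then the set of light points is null by Lemma~\ref{lem:thin}, and so by Lemma~\ref{lem:N} any failure of~\Luz{} is witnessed by a null $\Pi^0_2(\emptyset')$ set. For functions of bounded variation, reflecting weak 2-randomness already implies~\Luz{} \cite{PWY}. We do not know whether our bound for countable fibres is sharp.

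\begin{question}
Can a computable function, almost all of whose fibres are countable, reflect $2$-randomness and fail~\Luz{}?
\end{question}

\begin{thebibliography}{MMNRS06}

\bibitem[BGM21]{BGM}
L.~Bienvenu, N.~Greenberg and B.~Monin.
Bad oracles in higher computability and randomness.
\emph{Israel J. Math.} 241 (2021), 229--276.

\bibitem[BHMN14]{BHMN}
L.~Bienvenu, R.~H\"olzl, J.~S. Miller and A.~Nies.
Denjoy, Demuth and density.
\emph{J. Math. Log.} 14 (2014).

\bibitem[BZ24]{BZ}
G.~Barmpalias and X.~Zhang.
Computable one-way functions on the reals.
Preprint, 2024.

\bibitem[CNY08]{CNY}
C.~T. Chong, A.~Nies and L.~Yu.
Lowness of higher randomness notions.
\emph{Israel J. Math.} 166 (2008), 39--60.

\bibitem[DH10]{DH}
R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}.
Springer, 2010.

\bibitem[FN11]{FN}
J.~N.~Y. Franklin and K.~M. Ng.
Difference randomness.
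\emph{Proc. Amer. Math. Soc.} 139 (2011), 345--360.

\bibitem[HN07]{HN}
G.~Hjorth and A.~Nies.
Randomness via effective descriptive set theory.
\emph{J. Lond. Math. Soc.} 75 (2007), 495--508.

\bibitem[HPZZ99]{HPZZ}
P.~Holick\'y, S.~P. Ponomarev, L.~Zaj\'{\i}\v{c}ek and M.~Zelen\'y.
Structure of the set of continuous functions with Luzin's property~(N).
\emph{Real Anal. Exchange} 24 (1998/99), 635--656.

\bibitem[Kec95]{Kechris}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem[MMNRS06]{MMNRS}
W.~Merkle, J.~S. Miller, A.~Nies, J.~Reimann and F.~Stephan.
Kolmogorov--Loveland randomness and stochasticity.
\emph{Ann. Pure Appl. Logic} 138 (2006), 183--210.

\bibitem[PWY22]{PWY}
A.~Pauly, L.~Westrick and L.~Yu.
Luzin's (N) and randomness reflection.
\emph{J. Symb. Log.} 87 (2022), 802--828.
Section numbers refer to arXiv:2006.07517.

\bibitem[Rok52]{Rokhlin}
V.~A. Rokhlin.
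On the fundamental ideas of measure theory.
\emph{Amer. Math. Soc. Translation} 71 (1952).

\bibitem[Rud87]{Rudin}
W.~Rudin.
\emph{Real and Complex Analysis}, third edition.
McGraw-Hill, 1987.

\bibitem[Sac69]{Sacks}
G.~E. Sacks.
Measure-theoretic uniformity in recursion theory and set theory.
\emph{Trans. Amer. Math. Soc.} 142 (1969), 381--420.

\bibitem[Soa87]{Soare}
R.~I. Soare.
\emph{Recursively Enumerable Sets and Degrees}.
Springer, 1987.

\end{thebibliography}

\end{document}
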